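\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[hscale=.7, vscale=.8]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{natbib}
\usepackage[colorlinks=true, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\tr}{\mathbf{t}}
\newcommand{\U}{\mathcal{U}_n}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\hist}{\mathrm{hist}}

\title{Short Proofs for Root Inference in a Randomly Growing Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An epidemic or a rumor that passes from person to person leaves behind a tree, and one would like to locate its source from the unlabeled tree alone. Crane and Xu showed that the nodes of highest conditional root probability form a set that has valid frequentist coverage and ranks the nodes by likelihood. In the standard attachment models, this set is also quick to compute and of bounded size. We give a short, self-contained proof of these results. Coverage and the likelihood property are two cases of one identity, which is proved without counting automorphisms. The size bounds, originally deduced from three separate root-finding theorems, follow from one moment inequality that holds for every number of nodes.
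\end{abstract}

\section{Introduction}

Suppose that an infection starts from one individual and that each later case is infected by exactly one earlier case. The transmissions form a tree that grows one node at a time. Contact tracing may reveal the edges of this tree without revealing their directions or their order. The first case, called the \emph{root}, cannot then be identified with certainty, so we ask for a small set of nodes that contains it with probability at least $1-\epsilon$.

\citet{CX21} construct such a set. They label the nodes at random, compute the conditional probability that each label belongs to the root, and keep the most probable labels. Their main result is that this Bayesian credible set is a frequentist confidence set (their Theorem~1; we use the numbering of the arXiv version). They also show that it is a likelihood region (Theorem~8), that it is explicitly computable under affine attachment (Theorem~4 and Propositions~3 and~5), and that its size stays bounded as the tree grows (Corollary~7). We prove all of these statements from first principles.

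\subsection{Literature review}

\citet{SZ11} proposed to estimate the source by counting the growth histories that start at each node. \citet{BDL17} found confidence sets of bounded size for uniform and preferential attachment, and \citet{KL17} did so for diffusions on regular trees. Conditional root probabilities were studied independently of Crane and Xu by \citet{Tim20} and \citet{CSY21}, and \citet{CX23} carry the coverage theorem over to noisy networks. Behind that theorem lies the classical agreement of credible and confidence sets under a group of symmetries \citep{HB66}. More recently, \citet{Con23} and \citet{ABFKLT24} determined the optimal growth rates of the size as $\epsilon\to0$, and \citet{CDL26} compared several centrality measures.

\subsection{Summary of Approach}

Whether a label-free procedure captures the root depends only on the unlabeled rooted tree. Lemma~\ref{lem:key} turns this observation into an identity for every such procedure. Applied to the credible set, it gives coverage. Applied to a class of indistinguishable nodes, it gives the likelihood theorem. For the size, we bound the credible set by a fractional power sum of the root probabilities. Minkowski's inequality then leaves only first moments to be estimated, one node at a time.

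The saving differs from one statement to another. The original coverage proof was already short and rests on the same symmetry; we replace its conditioning on an auxiliary permutation by an equality of events. The larger savings are the removal of all isomorphism counting from the likelihood theorem, and of the comparison lemma and the three external theorems from the size bound. The arguments of Sections~\ref{sec:shape} and~\ref{sec:compute} are compact forms of known ones. The only nontrivial result that we quote is the Beta limit of a two-color P\'olya urn.

Section~\ref{sec:model} sets up the problem and Section~\ref{sec:approach} contains the results. The proof of the moment inequality is in Section~\ref{sec:size-proof}.

\subsection{Notation}

Let $[n]=\{1,\dots,n\}$ and let $\U$ be an alphabet of $n$ letters. The tree $\pi\tr$ is obtained by relabeling $\tr$ with the bijection $\pi$. We write $\tr\cong\tr'$ if $\pi\tr=\tr'$ for some $\pi$, and then say that the two trees have the same \emph{shape}. We write $(\tr,u)\cong(\tr',u')$ if $\pi$ can also be chosen with $\pi(u)=u'$. The nodes indistinguishable from $u$ form the set $\Eq(u,\tr)=\{v:(\tr,v)\cong(\tr,u)\}$.

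\section{Model and Problem Definition}\label{sec:model}

\subsection{Tree growth processes}

A tree on $[n]$ is \emph{recursive} if its restriction to $[k]$ is connected for each $k$. Its labels are read as arrival times. Unless stated otherwise, $\T_n$ is a random recursive tree with an arbitrary distribution.

Let $\phi:\mathbb{N}\to[0,\infty)$ satisfy $\phi(1)>0$. The $\mathrm{PA}_\phi$ process starts from the edge $\{1,2\}$. Each later node attaches to an existing node $v$ with probability proportional to its \emph{weight} $\phi(\deg v)$. The standard examples are uniform attachment ($\phi=1$), linear preferential attachment ($\phi(d)=d$), and uniform attachment on a $D$-regular tree ($\phi(d)=\max(D-d,0)$).

In general, let $D\in\{2,3,\dots,\infty\}$ be the first zero of $\phi$. No degree ever exceeds $D$, so we set $\phi(d)=0$ for $d>D$ without changing the process.

\subsection{Inference Problem}

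We observe $\T_n^*=\rho\T_n$, where $\rho:[n]\to\U$ is an unobserved bijection that may be random and may depend on $\T_n$. The root carries the label $\rho(1)$. Below, $\tr$ ranges over the trees on $\U$ whose shape has positive probability. A rule $A$ that assigns a set $A(\tr)\subset\U$ to each $\tr$ is \emph{equivariant} if $A(\tau\tr)=\tau A(\tr)$ for every permutation $\tau$ of $\U$. We seek a small equivariant rule with $\Pb\{\rho(1)\in A(\T_n^*)\}\ge1-\epsilon$, for a given $\epsilon\in(0,1)$.

\subsection{Previous work on root inference}

\citet[Theorems~5 and~6]{BDL17} and \citet[Corollary~1]{KL17} show that asymptotic error $\eta$ can be achieved in the three standard models with sets of size
\begin{equation}\label{eq:K}
K_{\rm ua}(\eta)=a\exp\Bigl(\frac{b\log(1/\eta)}{\log\log(1/\eta)}\Bigr),\qquad
K_{\rm lpa}(\eta)=C\,\frac{\log^2(1/\eta)}{\eta^4},\qquad
K_{{\rm reg},D}(\eta)=\frac{C_D}{\eta}.
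\end{equation}
Here $D\ge3$, and $a,b,C,C_D$ are unspecified constants. The first two expressions are intended for small $\eta$, and we read them for $\eta<1/e$. Crane and Xu transfer these bounds to their set by a comparison argument. We shall obtain them directly.

\section{Approach}\label{sec:approach}

\subsection{Random Labeling}

Let $\Pi:[n]\to\U$ be a uniform random bijection, independent of $(\T_n,\rho)$. Following Crane and Xu, put $\tilde\T_n=\Pi\T_n$ and define the \emph{conditional root probabilities}
\[
p_\tr(u)=\Pb\{\Pi(1)=u\mid\tilde\T_n=\tr\}.
\]
We write $p_\tr(S)=\sum_{u\in S}p_\tr(u)$. For a fixed permutation $\tau$, the pair $(\T_n,\tau\Pi)$ has the same law as $(\T_n,\Pi)$. Hence
\begin{equation}\label{eq:inv}
p_{\tau\tr}(\tau u)=p_\tr(u).
\end{equation}

\begin{lemma}\label{lem:key}
For every equivariant rule $A$ and every $\tr$,
\[
\Pb\{\rho(1)\in A(\T_n^*)\mid\T_n\cong\tr\}=p_\tr(A(\tr)).
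\]
\end{lemma}

\begin{proof}
The relabeling $\Pi\rho^{-1}$ carries $(\T_n^*,\rho(1))$ to $(\tilde\T_n,\Pi(1))$, so $\{\rho(1)\in A(\T_n^*)\}$ and $\{\Pi(1)\in A(\tilde\T_n)\}$ are the same event. Given $\tilde\T_n=\tr'$ with $\tr'\cong\tr$, this event has probability $p_{\tr'}(A(\tr'))$, which equals $p_\tr(A(\tr))$ by \eqref{eq:inv}. These conditioning events partition $\{\T_n\cong\tr\}$.
\end{proof}

\subsection{Root Inference}

Let $B_\epsilon(\tr)$ be the smallest set of the form $\{u:p_\tr(u)\ge\theta\}$ that has $p_\tr$-mass at least $1-\epsilon$. This is the set of Crane and Xu: nodes are taken in decreasing order of probability until the mass reaches $1-\epsilon$, and ties are included.

\begin{theorem}\label{thm:coverage}
For every random recursive tree $\T_n$, every $\rho$ and every $\epsilon\in(0,1)$,
\[
\Pb\{\rho(1)\in B_\epsilon(\T_n^*)\}\ge1-\epsilon.
\]
The same bound holds conditionally on the shape of $\T_n$.
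\end{theorem}

\begin{proof}
By \eqref{eq:inv}, $B_\epsilon$ is equivariant. By Lemma~\ref{lem:key}, its coverage given $\T_n\cong\tr$ is $p_\tr(B_\epsilon(\tr))\ge1-\epsilon$.
\end{proof}

\subsection{Shape exchangeable growth process}\label{sec:shape}

A growth process is \emph{shape exchangeable} if, for every $n$, recursive trees of the same shape are equally likely. The converse half of the next theorem uses Crane and Xu's idea of exchanging the last two arrivals. We apply it to a star, where the necessary positivity is easy to check.

\begin{theorem}\label{thm:affine}
The $\mathrm{PA}_\phi$ process is shape exchangeable if and only if $\phi(d)=\max(\alpha+\beta d,0)$, where either $\beta\ge0$ and $\alpha>-\beta$, or $\beta<0$ and $\alpha=-D\beta$ for an integer $D\ge2$.
\end{theorem}

\begin{proof}
Since $\phi(1)>0$ and $D$ is the first zero of $\phi$, the condition says exactly that $\phi$ is affine on $\{d:d\le D\}$.

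Suppose that this holds. The total weight of $\T_k$ is then $\alpha k+2\beta(k-1)$, whatever the tree. A node of final degree $m$ has been chosen once at each of the degrees $1,\dots,m-1$. So the probability of a recursive tree is $\prod_v\prod_{d=1}^{\deg v-1}\phi(d)$ divided by a number that depends only on $n$. This is a function of the shape.

Conversely, let $2\le d<D$. With positive probability, $\T_{d+1}$ is the star with center $1$; let $W$ be its total weight. Attach one new node to node $1$ and one to node $2$. The two possible orders give the same shape, so
\[
\frac{\phi(d)}{W}\cdot\frac{\phi(1)}{W+\phi(1)+\phi(d+1)-\phi(d)}
=\frac{\phi(1)}{W}\cdot\frac{\phi(d)}{W+\phi(1)+\phi(2)-\phi(1)}.
\]
The numerators are positive, and therefore $\phi(d+1)-\phi(d)=\phi(2)-\phi(1)$.
\end{proof}

\subsection{Computing conditional root probabilities}\label{sec:compute}

A \emph{history} of $\tr$ is a bijection $\pi:[n]\to\U$ for which $\pi^{-1}\tr$ is recursive. Let $\hist(\tr,u)$ be the set of histories with $\pi(1)=u$. The ratio in \eqref{eq:ratio} is due to \citet{SZ11}.

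\begin{proposition}\label{prop:ratio}
Under shape exchangeability, $p_\tr(u)$ is proportional to $|\hist(\tr,u)|$. If $uv$ is an edge of $\tr$ with $m$ nodes on the side of $v$, then
\begin{equation}\label{eq:ratio}
\frac{p_\tr(v)}{p_\tr(u)}=\frac{m}{n-m}.
\end{equation}
\end{proposition}

\begin{proof}
The probability $\Pb\{\tilde\T_n=\tr,\ \Pi=\pi\}=\Pb\{\T_n=\pi^{-1}\tr\}/n!$ is the same for all histories $\pi$ and is zero for other bijections. This proves the first claim. A history starting at $u$ or at $v$ interleaves a history of the side of $u$, started at $u$, with a history of the side of $v$, started at $v$. For each such pair, $\binom{n-1}{m-1}$ interleavings begin with $v$ and $\binom{n-1}{m}$ begin with $u$. The ratio of these numbers is $m/(n-m)$.
\end{proof}

One traversal of the tree finds the subtree sizes, and a second finds $p_\tr$ up to normalization. Sorting then gives $B_\epsilon(\tr)$ in $O(n\log n)$ arithmetic operations and comparisons, with no knowledge of $\alpha$ or $\beta$.

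\subsection{Size of the confidence set}

Consider a shape exchangeable $\mathrm{PA}_\phi$ process other than the growing path $D=2$. Rescale $\phi$ so that $\phi(2)=1$. Then
\[
\phi(d)=1+\gamma(d-2)\qquad(d\le D)
\]
for some $\gamma<1$. The three standard models have $\gamma=0$, $\gamma=1/2$ and $\gamma=-1/(D-2)$.

\begin{theorem}\label{thm:size}
For each $q>1$ with $q\gamma<1$, there is a constant $C_{q,\gamma}$ such that, for all $n$ and all $\epsilon\in(0,1)$,
\[
\E\,|B_\epsilon(\T_n^*)|^{q-1}\le C_{q,\gamma}/\epsilon .
\]
For uniform attachment one may take $C_{q,0}=\exp(C_0 6^q)$, with $C_0$ universal.
\end{theorem}

The proof is given in Section~\ref{sec:size-proof}.

\begin{corollary}\label{cor:size}
Let $\epsilon,\delta\in(0,1)$ and $\eta=\delta\epsilon$. In each of the three standard models, let $K$ be the corresponding function in \eqref{eq:K}, with suitable constants. Then, for every $n$,
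\[
\Pb\{|B_\epsilon(\T_n^*)|\ge K(\eta)\}\le\delta .
\]
\end{corollary}

\begin{proof}
By Markov's inequality, the conclusion holds whenever $K(\eta)\ge(C_{q,\gamma}/\eta)^{1/(q-1)}$. Take $q=2$ for regular trees and $q=5/4$ for linear preferential attachment. For uniform attachment, put $L=\log(1/\eta)$. If $L\ge e^4$, take $q=\frac12\log L$. Then $6^q\le L$ and $q-1\ge\frac14\log L$, so $b=4(C_0+1)$ suffices. If $L<e^4$, the choice $q=2$ gives a constant bound, which we absorb into $a$.
\end{proof}

Crane and Xu state this corollary as $n\to\infty$, and for a variant of $B_\epsilon$ that stops at the first initial segment of the ordering that has enough mass and is a union of classes $\Eq(u,\tr)$. By \eqref{eq:inv}, $B_\epsilon$ is such a segment. It therefore contains the variant, and our bound covers both.

\subsection{Equivalence to maximum likelihood}

The likelihood that $u$ is the root is the probability of the rooted shape of $(\tr,u)$, shared equally among the nodes indistinguishable from $u$:
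\[
\mathcal L(u,\tr)=\frac{\Pb\{(\T_n,1)\cong(\tr,u)\}}{|\Eq(u,\tr)|}.
\]

\begin{theorem}\label{thm:likelihood}
For every random recursive tree, shape exchangeable or not,
\[
p_\tr(u)=\frac{\Pb\{(\T_n,1)\cong(\tr,u)\mid\T_n\cong\tr\}}{|\Eq(u,\tr)|}
=\frac{\mathcal L(u,\tr)}{\sum_v\mathcal L(v,\tr)}.
\]
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:key} to the rule $A(\tr')=\{v:(\tr',v)\cong(\tr,u)\}$. By \eqref{eq:inv}, $p_\tr$ is constant on $A(\tr)=\Eq(u,\tr)$, which gives the first equality. Thus $p_\tr$ is proportional to $\mathcal L(\cdot,\tr)$, and it sums to one.
\end{proof}

\section{Discussion}

Theorem~\ref{thm:size} gives somewhat more than the original size bounds. For $\gamma<1/2$, the choice $q=2$ bounds the expected size by a constant multiple of $1/\epsilon$. For linear preferential attachment, letting $q$ approach $2$ replaces $K_{\rm lpa}(\eta)$ by $\eta^{-1-o(1)}$. This is the optimal exponent, which \citet{Con23} attained with a set built from degrees.

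For uniform attachment and regular trees, we do not recover the sharp size $\exp(O(\sqrt{\log(1/\eta)}))$ of \citet{ABFKLT24}. It would be interesting to know whether a refinement of the argument in Section~\ref{sec:size-proof} gives that bound as well.

\begin{thebibliography}{99}

\bibitem[Addario-Berry et~al.(2024)]{ABFKLT24}
Addario-Berry, L., Fontaine, C., Khanfir, R., Langevin, L.-R. and T\^etu, S. (2024). Optimal root recovery for uniform attachment trees and $d$-regular growing trees. arXiv:2411.18614.

\bibitem[Arikan(1996)]{Ari96}
Arikan, E. (1996). An inequality on guessing and its application to sequential decoding. \emph{IEEE Trans. Inform. Theory} 42, 99--105.

\bibitem[Bubeck et~al.(2017)]{BDL17}
Bubeck, S., Devroye, L. and Lugosi, G. (2017). Finding Adam in random growing trees. \emph{Random Structures Algorithms} 50, 158--172.

\bibitem[Cantwell et~al.(2021)]{CSY21}
Cantwell, G.~T., St-Onge, G. and Young, J.-G. (2021). Inference, model selection, and the combinatorics of growing trees. \emph{Phys. Rev. Lett.} 126, 038301.

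\bibitem[Coll Josifov et~al.(2026)]{CDL26}
Coll Josifov, R., Devroye, L. and Lugosi, G. (2026). A study of centrality measures in random recursive trees. arXiv:2603.19493.

\bibitem[Contat et~al.(2023)]{Con23}
Contat, A., Curien, N., Lacroix, P., Lasalle, E. and Rivoirard, V. (2023). Eve, Adam and the preferential attachment tree. arXiv:2303.04752.

\bibitem[Crane and Xu(2021)]{CX21}
Crane, H. and Xu, M. (2021). Inference on the history of a randomly growing tree. \emph{J. R. Stat. Soc. Ser. B} 83, 639--668. arXiv:2005.08794.

\bibitem[Crane and Xu(2023)]{CX23}
Crane, H. and Xu, M. (2023). Root and community inference on the latent growth process of a network. arXiv:2107.00153.

\bibitem[Hora and Buehler(1966)]{HB66}
Hora, R.~B. and Buehler, R.~J. (1966). Fiducial theory and invariant estimation. \emph{Ann. Math. Statist.} 37, 643--656.

\bibitem[Janson(2017)]{Jan17}
Janson, S. (2017). Random recursive trees and preferential attachment trees are random split trees. arXiv:1706.05487.

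\bibitem[Khim and Loh(2017)]{KL17}
Khim, J. and Loh, P.-L. (2017). Confidence sets for the source of a diffusion in regular trees. \emph{IEEE Trans. Netw. Sci. Eng.} 4, 27--40.

\bibitem[Pitman(2006)]{Pit06}
Pitman, J. (2006). \emph{Combinatorial Stochastic Processes}. Lecture Notes in Mathematics 1875, Springer.

\bibitem[Shah and Zaman(2011)]{SZ11}
Shah, D. and Zaman, T. (2011). Rumors in a network: who's the culprit? \emph{IEEE Trans. Inform. Theory} 57, 5163--5181.

\bibitem[Tim\'ar et~al.(2020)]{Tim20}
Tim\'ar, G., da Costa, R.~A., Dorogovtsev, S.~N. and Mendes, J.~F.~F. (2020). Choosing among alternative histories of a tree. arXiv:2003.04378.

\end{thebibliography}

\clearpage
\setcounter{section}{0}
\setcounter{equation}{0}
\def\thesection{S\arabic{section}}
\def\theequation{S\arabic{section}.\arabic{equation}}

\begin{center}
{\Large Supplementary material}
\end{center}

\section{Proof of Theorem~\ref{thm:size}}\label{sec:size-proof}

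The power sum in Step~1 is the one in the guessing inequality of \citet{Ari96}. Products of subtree proportions along an ancestral line are also used by \citet{BDL17} and \citet{ABFKLT24}. The urns in Step~3 are the standard stick-breaking description of affine attachment; see \citet{Jan17}.

We use the following classical fact \citep{Pit06}. Start an urn with two weights $x>0$ and $y\ge0$. At each draw, choose one with probability proportional to its size and increase it by $1$. The proportion of the first weight is a bounded martingale whose limit $W$ has law $\mathrm{Beta}(x,y)$, with $W=1$ if $y=0$. By Jensen's inequality, for $k\ge1$, the $k$th moments of the two proportions after any fixed number of draws are at most $\E W^k$ and $\E(1-W)^k$.

\begin{proof}
We may assume that $n\ge2$. Delete the edge $\{1,2\}$, root the two components at $1$ and $2$, and number the children of each node in order of arrival. Write $vj$ for the $j$th child of $v$. Every node then has an address $w=(i,j_1,\dots,j_h)$, with $i\in\{1,2\}$ and $h\ge0$. Put $w_\ell=(i,j_1,\dots,j_\ell)$ for $0\le\ell\le h$. Let $n_w$ be the size of the subtree at $w$, and let $p(w)=p_{\T_n^*}(\rho(w))$. Set $p(w)=0$ if the address is unoccupied at time $n$.

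\medskip\noindent\emph{Step 1: reduction to first moments.}
Let $B=B_\epsilon(\T_n^*)$, let $\theta$ be the least root probability in $B$, and let $Z=\sum_wp(w)^{1/q}$. Then $|B|\,\theta^{1/q}\le Z$. By minimality of $B$, the nodes with $p(w)>\theta$ have mass less than $1-\epsilon$. Hence
\[
\epsilon<\sum_{w:\,p(w)\le\theta}p(w)\le\theta^{(q-1)/q}Z\le\frac{Z^q}{|B|^{q-1}}.
\]
Minkowski's inequality in $L^q$ now gives
\begin{equation}\label{eq:mink}
\epsilon\,\E|B|^{q-1}\le\E Z^q\le M^q,\qquad\text{where }M=\sum_w\bigl(\E\,p(w)\bigr)^{1/q}.
\end{equation}

\medskip\noindent\emph{Step 2: a bound along the ancestral line.}
For every occupied address $w$,
\[
p(w)\le\prod_{\ell=1}^h\frac{2n_{w_\ell}}{n}.
\]
Indeed, if $h=0$ or $n_w>n/2$, the product is at least $1$. Otherwise \eqref{eq:ratio} gives $p(w)\le(2n_w/n)\,p(w_{h-1})$, and we use induction on $h$.

Put $r_\ell=(n_{w_\ell}-\gamma)/(n_{w_{\ell-1}}-\gamma)$ and $c=2/(1-\max(\gamma,0))$. We have
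\[
\frac{2n_{w_\ell}}{n}\le c\,\frac{n_{w_\ell}-\gamma}{n_{w_0}-\gamma}=c\,r_1\cdots r_\ell .
\]
For $\gamma\ge0$, this holds because $(1-\gamma)n_{w_\ell}\le n_{w_\ell}-\gamma$. For $\gamma<0$, it holds because adding $|\gamma|$ to the numerator and the denominator does not decrease $n_{w_\ell}/n_{w_0}$. Therefore
\begin{equation}\label{eq:path}
p(w)\le\prod_{\ell=1}^h c\,r_\ell^{\,h-\ell+1}.
\end{equation}

\medskip\noindent\emph{Step 3: expectation of the bound.}
Let the \emph{block} $S(v,j)$ consist of $v$ and the subtrees of its children $vj,v(j+1),\dots$. It starts as the single node $v$, of weight $\phi(j)$, at the moment when $v$ has $j-1$ children. Each arrival in the block raises its total weight by $\gamma+\phi(1)=1$. In particular, $S(v,1)$ is the subtree at $v$ and has weight $n_v-\gamma$.

The first arrival splits $S(v,j)$ into $S(vj,1)$ and $S(v,j+1)$, of weights $\phi(1)$ and $\phi(j+1)$. Under later arrivals in the block, these two weights evolve as an urn of the kind described above. We can thus generate the tree by giving an independent urn to each block, and one to the initial pair $S(1,1),S(2,1)$. Each new node passes down through the urns until it reaches a block that has not been split. The number of draws from an urn by time $n$ is determined by the urns above it.

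For $j<D$, take independent $W_j\sim\mathrm{Beta}(\phi(1),\phi(j+1))$ and put $V_j=W_j\prod_{m<j}(1-W_m)$. Put $V_j=0$ for $j\ge D$; addresses with such an entry $j_\ell$ are never occupied. The ratio $r_\ell$ is a product of urn proportions: the second proportion in $S(w_{\ell-1},m)$ for each $m<j_\ell$, and the first proportion in $S(w_{\ell-1},j_\ell)$. Declare the proportions of a block to be zero if it has not been split by time $n$, so that \eqref{eq:path} also holds at unoccupied addresses.

The blocks that occur in \eqref{eq:path} are distinct and nested. Integrate out their urns from the innermost to the outermost, each time conditioning on the urns above and applying the moment bound. This gives
\[
\E\,p(w)\le\prod_{\ell=1}^h c\,\E V_{j_\ell}^{\,h-\ell+1}.
\]

\medskip\noindent\emph{Step 4: summation.}
Summing over all addresses, we obtain a bound that does not depend on $n$:
\begin{equation}\label{eq:sum}
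M\le2\sum_{h\ge0}a_1a_2\cdots a_h,\qquad\text{where }a_k=\sum_{j\ge1}\bigl(c\,\E V_j^k\bigr)^{1/q}.
\end{equation}
We check that $a_1<\infty$. For $\gamma<0$, the sum has finitely many nonzero terms. For $\gamma=0$, we have $\E V_j=2^{-j}$. For $\gamma>0$,
\[
\E V_j=\frac{1-\gamma}{2-2\gamma+\gamma j}\prod_{m<j}\Bigl(1-\frac{1-\gamma}{2-2\gamma+\gamma m}\Bigr)=O(j^{-1/\gamma}),
\]
which suffices because $q\gamma<1$. Since $0<W_1<1$ almost surely, every $V_j$ is almost surely less than $1$. Dominated convergence gives $a_k\to0$, so the series in \eqref{eq:sum} converges by the ratio test. With \eqref{eq:mink}, this proves the first claim.

For uniform attachment, $c=2$ and $V_j$ is a product of $j$ independent uniform variables. So $\E V_j^k=(k+1)^{-j}$ and
\[
a_k=\frac{2^{1/q}}{(k+1)^{1/q}-1}.
\]
Thus $a_k\le a_1=(1-2^{-1/q})^{-1}\le2q$ for all $k$, and $a_k\le1/2$ once $k+1\ge5^q$. It follows that $a_1\cdots a_h\le2^{-h}(4q)^{5^q}$. Hence $M\le4(4q)^{5^q}$, and $M^q\le\exp(C_06^q)$ for a universal $C_0$.
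\end{proof}

\end{document}
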